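\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[in]{fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{ithm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bd}{{\mathbf d}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\sgn}{\mathrm{sgn}}
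\newcommand{\oD}{\overline{\Delta}{}}

\begin{document}

\title{Koszul algebras and Donaldson--Thomas invariants of arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko, Feigin and Reineke computed the motivic Donaldson--Thomas invariants of a symmetric quiver from the Koszul dual of a certain quadratic algebra. We remove the symmetry assumption. To every finite quiver $Q$ we attach a quadratic algebra $\cA_Q$, in general noncommutative, whose Poincar\'e series is the motivic generating series of $Q$ up to signs, and we prove that it is Koszul over every field. Every stability condition gives a Harder--Narasimhan factorisation of the Koszul dual algebra. For a generic stability condition, each factor is a filtered deformation of the enveloping algebra of a current Lie superalgebra $\fk[t]$, where $\fk$ is an explicit subspace of the kernel of an operator $\partial_t$. The Donaldson--Thomas invariants are the graded dimensions of $\fk$.
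\end{abstract}

\maketitle

\section{Introduction}

The motivic Donaldson--Thomas (DT) invariants of a quiver $Q$ are the exponents in a product expansion of the generating series that counts its semistable representations \cite{KS}. They are defined for every quiver and every generic stability condition. If $Q$ is symmetric, the stability condition plays no role, and the positivity of the invariants has algebraic explanations, through the cohomological Hall algebra \cite{Ef} and through vertex algebras \cite{DoMo}. For a general quiver, positivity is a theorem of Meinhardt and Reineke \cite{MR}, who identified the invariants with the intersection Betti numbers of moduli spaces.

Our starting point is the work of Dotsenko, Feigin and Reineke \cite{DFR}. For a symmetric quiver $Q$, they introduced a supercommutative quadratic algebra $\cA_Q$ over $\bQ$ and let the Weyl algebra $\mathrm{Diff}_1=\bQ\langle t,\partial_t\rangle$ act on its Koszul dual Lie superalgebra $\fg_Q$. They proved that the DT invariants are the graded dimensions of $\Ker(\partial_t)\subset\fg_Q$, and that $\cA_Q$ is numerically Koszul. Their conjecture that $\cA_Q$ is Koszul was proved, again for symmetric quivers and over $\bQ$, by Dotsenko, Feigin, Kucharski and Reineke \cite{DFKR}.

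In this paper we extend these results to all quivers and all stability conditions for which they make sense. Let $m_{i,j}$ be the number of arrows from $i$ to $j$. We replace supercommutativity by the exchange relation
\[
(w-z)^{m_{j,i}}a_i(z)a_j(w)=(z-w)^{m_{i,j}}a_j(w)a_i(z)
\]
for the generating series of the generators of $\cA_Q$. The Koszul dual algebra $\cU_Q=\cA_Q^!$ is spanned by words in the vertices of $Q$ with polynomial coefficients. Given a stability condition and a slope $\nu$, we take the words of slope $\nu$ and set to zero those with an initial segment of smaller slope. This gives an algebra $\cU^\nu$. Let $A^\nu(x,q)$ be the motivic generating series of semistable representations of slope $\nu$. The following is proved in Section~\ref{sec:koszul}.

\begin{ithm}
For every finite quiver $Q$ and every ground field, the algebra $\cA_Q$ is Koszul. For every stability condition, the space $\cU_Q$ is isomorphic to the tensor product of the algebras $\cU^\nu$ in the order of increasing slopes, and
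\[
A^\nu(x,q)\,P(\cU^\nu,x,q)=1 .
\]
\end{ithm}

To extract the DT invariants, one would like $\cU^\nu$ to be a universal enveloping algebra. This is false already for the Kronecker quiver (Example~\ref{ex:Kronecker}). However, $\cU^\nu$ has a coproduct that depends rationally on spectral parameters, and we may consider the elements that become primitive as these parameters move apart. Let $\fk^\nu$ be the space of such elements that are killed by $\partial_t$ (Definition~\ref{def:k}). The following is proved in Section~\ref{sec:DT}.

\begin{ithm}
Let $Q$ be any finite quiver, with a stability condition that is generic for the slope $\nu$, and let the ground field be $\bQ$. After a sign twist of the product, $\fk^\nu$ is a Lie subsuperalgebra of $\cU^\nu$, and $\cU^\nu$ has a filtration with $\mathrm{gr}\,\cU^\nu\cong U(\fk^\nu\otimes\bQ[t])$. The subspace $\fg^\nu=\bQ[t]\fk^\nu$ of $\cU^\nu$ is a $\mathrm{Diff}_1$-module, free over $\bQ[t]$ with the space of generators $\Ker(\partial_t|_{\fg^\nu})=\fk^\nu$. For every dimension vector $\bd$ of slope $\nu$,
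\[
\DT_\bd(q)=\sum_{n\in\bZ}\dim(\fk^\nu_{\bd,n})\,q^{\frac12n-1}\in\bZ_{\ge0}[q^{\pm\frac12}].
\]
\end{ithm}

For a symmetric quiver with trivial stability, $\fg^\nu=\fg_Q$ and we recover the theorem of \cite{DFR}. In general, we obtain a proof of the positivity theorem of \cite{MR} that uses no geometry of moduli spaces. Together with \cite{MR}, our theorem shows that $\fk^\nu_\bd$ has the graded dimension of the intersection cohomology of the moduli space, whenever stable representations exist. We lift this equality to a natural duality when $\bd$ is coprime for the stability condition (Proposition~\ref{prop:coprime}); we do not do so for other $\bd$.

Our proof of Koszulness is unrelated to the linking and unlinking used in \cite{DFKR}. In weight $n$, the cobar complex computing the cohomology of $\cA_Q$ is a complex of length $n-1$ of free modules over a ring of multisymmetric polynomials in $n$ variables. Away from the small diagonal it splits into a tensor product of smaller complexes. That diagonal has codimension $n-1$, so the acyclicity lemma of Peskine and Szpiro applies. The argument survives the passage to semistable quotients, and this is what gives the factorisation.

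Several of our constructions have counterparts in the literature. The factorisation of $\cU_Q$ is parallel to the one found by Franzen and Reineke \cite{FR} for the cohomological Hall algebra, and our filtration plays the role of the perverse filtration of Davison and Meinhardt \cite{DM}. The relations of $\cU_Q$ are an additive analogue of those of the quadratic quantum loop groups studied by Negu\c{t} \cite{Ne}. The coproduct is modelled on deformed Drinfeld coproducts, see \cite{JKL}. Filtrations by the degree in spectral parameters were used by Jindal and Negu\c{t} \cite{JN} to describe the perverse filtration on shuffle algebras of symmetric quivers. Viewing a cobar complex as a factorisable object over the symmetric powers of a line is in the spirit of \cite{KaS}, and the half-space argument of the appendix is in the spirit of \cite{FKS}.

\subsection*{Structure of the paper.}
Section~\ref{sec:rec} fixes conventions. Section~\ref{sec:alg} introduces the algebras $\cA_Q$, $\cU_Q$ and $\cU^\nu$. Section~\ref{sec:koszul} proves the Koszul property and the Harder--Narasimhan factorisation. Section~\ref{sec:DT} constructs the Lie algebra $\fk^\nu$ and relates it to the DT invariants. The appendix contains a lemma on shuffles used in Section~\ref{sec:koszul}.

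\section{Recollections}\label{sec:rec}

We work over an arbitrary field $\Bbbk$ until Section~\ref{sec:DT}. Let $Q$ be a finite quiver with the set of vertices $Q_0$; loops and multiple arrows are allowed. We put $L=\bZ^{Q_0}$, with the standard basis $\alpha_i$, and $L_+=\bZ_{\ge0}^{Q_0}$. For $\bd,\be\in L$, we write $|\bd|=\sum_i\bd_i$ and
\[
m(\bd,\be)=\sum_{i,j}m_{i,j}\bd_i\be_j,\qquad
\chi(\bd,\be)=\sum_i\bd_i\be_i-m(\bd,\be),\qquad
\langle\bd,\be\rangle=\chi(\bd,\be)-\chi(\be,\bd).
\]

\subsection{Graded vector spaces and Poincar\'e series}
Our graded spaces $V=\bigoplus V_{\bd,n}$ are indexed by $L_+\times\bZ$. Their components are finite-dimensional and vanish for $n\ll0$ when $\bd$ is fixed. We call $\bd$ the dimension vector, $|\bd|$ the weight and $n$ the degree. The graded dual $V^\vee$ has the components $(V^\vee)_{\bd,n}=(V_{\bd,n})^*$. As in \cite{KS}, the grading of tensor products is twisted: $V_{\bd,n}\otimes W_{\be,n'}$ is placed in degree $n+n'+\langle\bd,\be\rangle$. The Poincar\'e series
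\[
P(V,x,q)=\sum_{\bd,n}\dim(V_{\bd,n})(-q^{\frac12})^nx^\bd
\]
belongs to the completed quantum torus over $\bQ((q^{\frac12}))$, in which $x^\bd x^\be=(-q^{\frac12})^{\langle\bd,\be\rangle}x^{\bd+\be}$. It is multiplicative with respect to tensor products. (Our exponent of $q$ is opposite to that of \cite{DFR}.)

\subsection{Donaldson--Thomas invariants}
With $(q)_n=(1-q)\cdots(1-q^n)$, the motivic generating series of $Q$ is
\begin{equation}\label{eq:AQ}
A_Q(x,q)=\sum_{\bd\in L_+}\frac{(-q^{\frac12})^{-\chi(\bd,\bd)}}{\prod_i(q^{-1})_{\bd_i}}x^\bd
=\sum_{\bd\in L_+}(-1)^{|\bd|}\frac{(-q^{\frac12})^{m(\bd,\bd)+|\bd|}}{\prod_i(q)_{\bd_i}}x^\bd .
\end{equation}
We expand rational functions of $q^{\frac12}$ at zero.

A stability condition is a linear form $\theta\colon L\to\bR$, and the slope of $\bd\in L_+\setminus\{0\}$ is $\theta(\bd)/|\bd|$. For $\nu\in\bR$, let
\[
\eta_\nu(\bd)=\theta(\bd)-\nu|\bd|,\qquad \Gamma^\nu=\{\bd\in L_+\colon\eta_\nu(\bd)=0\}.
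\]
A series with constant term $1$ factors uniquely as a product, in the order of decreasing $\nu$, of series with constant term $1$ supported on $\Gamma^\nu$. We denote the factors of $A_Q(x,q)$ by $A^\nu(x,q)$. By \cite{Re}, they are the motivic generating series of semistable representations; see also \cite[Sec.~3]{FR}.

The stability condition is \emph{generic for the slope $\nu$} if $\langle-,-\rangle$ vanishes on $\Gamma^\nu$. This holds for all $\theta$ if $Q$ is symmetric, and for very general $\theta$ if $Q$ is arbitrary. The variables $x^\bd$, $\bd\in\Gamma^\nu$, then commute, and the DT invariants are defined by
\begin{equation}\label{eq:DT}
A^\nu(x,q)^{-1}=\Exp\Bigl(\frac{q}{1-q}\sum_{0\ne\bd\in\Gamma^\nu}(-1)^{\chi(\bd,\bd)}\DT_\bd(q)\,x^\bd\Bigr).
\end{equation}
Here $\Exp$ turns sums into products and sends $q^{k/2}x^\bd$ to $(1-q^{k/2}x^\bd)^{-1}$. Thus $\Exp(P(V,x,q))$ is the Poincar\'e series of the free supercommutative algebra on a $\Gamma^\nu\times\bZ$-graded space $V$ with $V_0=0$. Inverting both sides of \eqref{eq:DT} and replacing $q$ by $q^{-1}$ gives the normalisation of \cite{DFR}.

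\subsection{Koszul algebras and the acyclicity lemma}
A connected weight graded algebra $\cA$ is Koszul if $\mathrm{Tor}^\cA_r(\Bbbk,\Bbbk)$ is concentrated in weight $r$ for all $r$. Such an algebra is generated in weight one and has quadratic relations. Its Koszul dual $\cA^!$ is the quotient of the tensor algebra on $\cA_1^\vee$ by the ideal generated by the image of $\cA_2^\vee$. The graded duals of the Tor groups are computed by the cobar complex of $\cA^\vee$. We refer to \cite[Ch.~1, 2]{PP} for these facts.

\begin{lem}\label{lem:PS}
Let $C^1\to\dots\to C^n$ be a complex of finitely generated free modules over a polynomial ring over a field. If all $H^r(C)$ with $r<n$ are supported in codimension at least $n-1$, then they vanish.
\end{lem}

\begin{proof}
Otherwise, localise at a minimal prime of the support of $\bigoplus_{r<n}H^r(C)$. We get a complex of free modules of length $n-1$ over a local ring of depth at least $n-1$. Its cohomology below the top degree is non-zero and of finite length. This contradicts the acyclicity lemma \cite{PS}, \cite[Lemma~20.11]{Ei}.
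\end{proof}

\section{Quadratic algebras associated to quivers}\label{sec:alg}

\begin{definition}
The algebra $\cA_Q$ has generators $a_{i,k}$, $i\in Q_0$, $k\ge0$, of dimension vector $\alpha_i$ and degree $2k+m_{i,i}+1$. Put $a_i(z)=\sum_ka_{i,k}z^k$. The relations are, for all $i,j\in Q_0$,
\begin{gather}
\sum_{k_1+k_2=k}\binom{k_2}{p}a_{i,k_1}a_{j,k_2}=0\qquad(k\ge0,\ 0\le p<m_{i,j}),\label{eq:R1}\\
(w-z)^{m_{j,i}}a_i(z)a_j(w)=(z-w)^{m_{i,j}}a_j(w)a_i(z).\label{eq:R2}
\end{gather}
\end{definition}

These relations are homogeneous for the twisted grading.

\begin{rem}
A \emph{sign twist} of a graded algebra multiplies the product of elements of dimension vectors $\bd,\be$ by $(-1)^{\psi(\bd,\be)}$, where $\psi$ is bilinear. It does not affect Koszulness. If $Q$ is symmetric, \eqref{eq:R2} reads $a_{i,k}a_{j,l}=(-1)^{m_{i,j}}a_{j,l}a_{i,k}$. Twisting by a form with $\psi(\alpha_i,\alpha_j)+\psi(\alpha_j,\alpha_i)\equiv m_{i,j}+m_{i,i}m_{j,j}\pmod2$ gives the algebra of \cite{DFR}, up to a change of grading conventions.
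\end{rem}

Let us describe the functional realisation of $\cA_Q$. A \emph{coloured set} is a finite set $N$ with a map $c\colon N\to Q_0$. Its dimension vector is $\bd=\sum_{a\in N}\alpha_{c(a)}$. We write $m_{a,b}$ for $m_{c(a),c(b)}$, and we evaluate linear forms on coloured sets through their dimension vectors. Let $R_N=\Bbbk[z_a\colon a\in N]$, let $\Sigma_N$ be the group of colour preserving permutations, and let $\Lambda_\bd=R_N^{\Sigma_N}$. For disjoint $B,D\subset N$, put
\[
F(B,D)=\prod_{a\in B,\ b\in D}(z_a-z_b)^{m_{a,b}}.
\]
If $N=B\sqcup D$, with parts of dimension vectors $\be$ and $\bd-\be$, we define
\[
\delta\colon\Lambda_\bd\to\Lambda_\be\otimes\Lambda_{\bd-\be},\qquad f\mapsto F(B,D)f .
\]
These maps make $\Lambda=\bigoplus_\bd\Lambda_\bd$ a coassociative coalgebra. It is graded if a homogeneous $f\in\Lambda_\bd$ is given the degree $2\deg f+m(\bd,\bd)+|\bd|$. By \eqref{eq:AQ},
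\begin{equation}\label{eq:PLambda}
P(\Lambda,-x,q)=A_Q(x,q),
\end{equation}
where $-x$ stands for the automorphism $x^\bd\mapsto(-1)^{|\bd|}x^\bd$.

\begin{prop}\label{prop:quad}
Identify $\{a_{i,k}\}_k$ with the basis dual to $\{z^k\}\subset\Lambda_{\alpha_i}$. Then \eqref{eq:R1} and \eqref{eq:R2} span the space of quadratic relations of the algebra $\Lambda^\vee$.
\end{prop}

\begin{proof}
An element of the graded dual of the space of quadratic monomials is a collection of polynomials $g_{i,j}(z,w)$, its values on $a_i(z)a_j(w)$. It kills \eqref{eq:R1} if and only if the first $m_{i,j}$ Taylor coefficients of $g_{i,j}$ at $w=z$ vanish, that is, $g_{i,j}=(z-w)^{m_{i,j}}f_{i,j}$. It then kills \eqref{eq:R2} if and only if $f_{i,j}(z,w)=f_{j,i}(w,z)$. These conditions describe the image of $\delta$ in weight two.
\end{proof}

The Koszul dual algebra $\cU_Q=\cA_Q^!$ is generated by the elements $b_{i,k}=z^k\in\Lambda_{\alpha_i}$. We write the monomial $b_{i_1,k_1}\cdots b_{i_n,k_n}$ as $z_1^{k_1}\cdots z_n^{k_n}[i_1\dots i_n]$ and call $[i_1\dots i_n]$ a word. By Proposition~\ref{prop:quad}, the relations of $\cU_Q$ are
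\begin{gather*}
(z_1-z_2)^{m_{i,j}}f(z_1,z_2)[ij]+(z_1-z_2)^{m_{j,i}}f(z_2,z_1)[ji]=0\qquad(i\ne j,\ f\text{ arbitrary}),\\
(z_1-z_2)^{m_{i,i}}f(z_1,z_2)[ii]=0\qquad(f\text{ symmetric}).
\end{gather*}

\begin{definition}
Let $\theta$ be a stability condition and $\nu\in\bR$. For $\bd\in\Gamma^\nu$, let $\cU^\nu_\bd$ be the quotient of $\cU_{Q,\bd}$ by the span of all elements $f[i_1\dots i_n]$ such that $\eta_\nu(\alpha_{i_1}+\dots+\alpha_{i_s})<0$ for some $s$. We put $\cU^\nu=\bigoplus_{\bd\in\Gamma^\nu}\cU^\nu_\bd$.
\end{definition}

These elements span a two-sided ideal of $\bigoplus_{\bd\in\Gamma^\nu}\cU_{Q,\bd}$, so $\cU^\nu$ is an algebra.

\section{The Koszul property and the Harder--Narasimhan factorisation}\label{sec:koszul}

\subsection{Semistable cobar complexes}
Let $N$ be a coloured set of dimension vector $\bd\neq0$, and let $n=|\bd|$. Let $\sC_N$ be the free $R_N$-module with a basis $e_\pi$ indexed by the ordered partitions $\pi=(B_1,\dots,B_r)$ of $N$ into non-empty blocks. We place $e_\pi$ in cohomological degree $r$ and define an $R_N$-linear differential by
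\[
\delta e_\pi=\sum_{s=1}^r\ \sum_{\substack{B_s=B\sqcup D\\ B,D\ne\varnothing}}(-1)^{s-1}F(B,D)\,e_{(B_1,\dots,B_{s-1},B,D,B_{s+1},\dots,B_r)}.
\]
The group $\Sigma_N$ acts by permuting the variables and the basis. The complex of invariants is the cobar complex of $\Lambda$ in the dimension vector $\bd$:
\[
\sC_\bd=\sC_N^{\Sigma_N}=\bigoplus_{\bd=\bd_1+\dots+\bd_r,\ \bd_s\ne0}\Lambda_{\bd_1}\otimes\dots\otimes\Lambda_{\bd_r}.
\]

Let $\eta\colon L\to\bR$ be a linear form. We call $\pi$ \emph{admissible} if $\eta(B_1\cup\dots\cup B_s)\ge0$ for all $s=1,\dots,r$. The same term applies to sequences of dimension vectors and to words. A refinement of a non-admissible partition is non-admissible, so the non-admissible $e_\pi$ span a subcomplex. Let $\sC^\eta_N$ be the quotient, and let $\sC^\eta_\bd=(\sC_N^\eta)^{\Sigma_N}$. Note that $\sC^\eta_\bd=0$ if $\eta(\bd)<0$.

The complex $\sC^\eta_\bd$ lies in degrees $1,\dots,n$. Its terms are finitely generated free modules over $\Lambda_\bd$, which is a polynomial ring in $n$ variables. By definition, $H^n(\sC_\bd)=\cU_{Q,\bd}$, and $H^n(\sC^{\eta_\nu}_\bd)=\cU^\nu_\bd$ for $\bd\in\Gamma^\nu$.

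\begin{thm}\label{th:acyclic}
If $\eta(\bd)=0$, then $H^r(\sC^\eta_\bd)=0$ for $r\ne|\bd|$.
\end{thm}

We first show that this complex factorises away from the small diagonal. Assume that $\eta(\bd)=0$, and let $N=N'\sqcup N''$ with non-empty parts of dimension vectors $\bd'$, $\bd''$. Put
\[
G=\Sigma_{N'}\times\Sigma_{N''},\qquad\rho=\prod_{a\in N',\,b\in N''}(z_a-z_b).
\]
An ordered partition $\pi$ of $N$ restricts to ordered partitions $\pi'$ of $N'$ and $\pi''$ of $N''$. A block is \emph{mixed} if it meets both parts. If $\pi$ has no mixed blocks, it is a shuffle of $\pi'$ and $\pi''$, and $\sgn(\pi)$ denotes the sign of this shuffle of blocks.

Let $\varepsilon_\pi$ be the product of the factors $(z_a-z_b)^{m_{a,b}}$ over all pairs such that $a$ and $b$ lie in different parts $N'$, $N''$ and the block of $a$ precedes that of $b$. The elements $\tilde e_\pi=\varepsilon_\pi e_\pi$ form a basis of $\sC_N[\rho^{-1}]$ which is permuted by $G$. In this basis, the factor $F(B,D)$ in the differential is replaced by
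\begin{equation}\label{eq:newF}
F(B\cap N',D\cap N')\,F(B\cap N'',D\cap N'').
\end{equation}
We define an $R_N[\rho^{-1}]$-linear $G$-equivariant map
\[
\Phi\colon\sC^\eta_N[\rho^{-1}]\to(\sC^\eta_{N'}\otimes\sC^\eta_{N''})[\rho^{-1}],\qquad
\Phi(\tilde e_\pi)=\begin{cases}\sgn(\pi)\,e_{\pi'}\otimes e_{\pi''}&\text{if no block is mixed},\\0&\text{otherwise.}\end{cases}
\]
It is well defined, because $\pi$ is admissible whenever $\pi'$ and $\pi''$ are.

\begin{lem}\label{lem:Phi}
The map $\Phi$ is a chain map, and it is a quasi-isomorphism on $G$-invariants.
\end{lem}

\begin{proof}
Suppose that $\pi$ has no mixed blocks. Splitting the $i$-th block of $\pi'$ contributes to $\Phi(\delta\tilde e_\pi)$ with the sign $(-1)^{i-1}\sgn(\pi)$. Splitting the $j$-th block of $\pi''$ contributes with the sign $(-1)^{r'+j-1}\sgn(\pi)$, where $r'$ is the number of blocks of $\pi'$. By \eqref{eq:newF}, the sum is $\delta\Phi(\tilde e_\pi)$. If $\pi$ has exactly one mixed block $B$, then only its two splittings into $B\cap N'$ and $B\cap N''$ contribute, and they cancel. If it has more mixed blocks, nothing contributes. So $\Phi$ is a chain map.

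Filter both sides by the total number $p$ of blocks of $\pi'$ and $\pi''$, which the differentials do not decrease. The associated graded differential is zero in the target. In the source, it preserves $(\pi',\pi'')$, and only splits a mixed block $B_s$ into $B_s\cap N'$ and $B_s\cap N''$, in either order, with the coefficient $(-1)^{s-1}$. Hence the associated graded of the source is
\[
\bigoplus_{(\sigma',\sigma'')}R_N[\rho^{-1}]\otimes_\bZ\sS(\sigma',\sigma''),
\]
where $\sS(\sigma',\sigma'')$ is the complex of free abelian groups spanned by the admissible $\pi$ with $(\pi',\pi'')=(\sigma',\sigma'')$.

The stabiliser $H\subset G$ of $(\sigma',\sigma'')$ fixes each such $\pi$. The orbit of this pair therefore contributes $R_N[\rho^{-1}]^H\otimes_\bZ\sS(\sigma',\sigma'')$ to the invariants of the source. To the invariants of the target, it contributes $R_N[\rho^{-1}]^H$ in degree $p$ if $\sigma'$ and $\sigma''$ are both admissible, and zero otherwise. By Lemma~\ref{lem:shuffle} of the appendix, $\Phi$ induces a quasi-isomorphism between these contributions.
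\end{proof}

\begin{lem}\label{lem:local}
Suppose that $\Bbbk$ is algebraically closed, and let $y\in\Bbbk^N$ be a point with $\rho(y)\ne0$. Then $\Phi$ induces a quasi-isomorphism from the completion of the complex of $\Lambda_\bd$-modules $\sC^\eta_\bd$ at the image of $y$ to the completion of the complex of $\Lambda_{\bd'}\otimes\Lambda_{\bd''}$-modules $\sC^\eta_{\bd'}\otimes\sC^\eta_{\bd''}$ at the image of $y$.
\end{lem}

\begin{proof}
The stabiliser $\Sigma_y\subset\Sigma_N$ of $y$ is contained in $G$. Let $M$ be a finitely generated $\Sigma_N$-equivariant $R_N$-module, and let $K$ be either $G$ or $\Sigma_N$. The completion of $R_N^K$ at the image of $y$ is flat over $R_N^K$, so tensoring with it commutes with taking $K$-invariants. Hence the completion of $M^K$ is
\[
\Bigl(\bigoplus_{y'\in Ky}\widehat M_{y'}\Bigr)^K=(\widehat M_y)^{\Sigma_y},
\]
which does not depend on the choice of $K$. Thus $\sC^\eta_\bd$ and $(\sC^\eta_N)^G$ have the same completion, and Lemma~\ref{lem:Phi} applies.
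\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:acyclic}]
We may assume that $\Bbbk$ is algebraically closed. We use induction on $n=|\bd|$, the case $n=1$ being trivial. If the coordinates of $y\in\Bbbk^N$ are not all equal, there is a decomposition $N=N'\sqcup N''$ with $\rho(y)\ne0$. If $\eta(\bd')\ne0$, then one of $\eta(\bd')$, $\eta(\bd'')$ is negative, and $\sC^\eta_{\bd'}\otimes\sC^\eta_{\bd''}=0$. Otherwise, this tensor product has cohomology only in degree $n$, by induction.

By Lemma~\ref{lem:local}, the modules $H^r(\sC^\eta_\bd)$ with $r<n$ are therefore supported on the image of the small diagonal in $\mathrm{Spec}\,\Lambda_\bd$. This image is a curve, so it has codimension $n-1$. Lemma~\ref{lem:PS} completes the proof.
\end{proof}

\begin{cor}\label{cor:Koszul}
For every quiver $Q$ and every field $\Bbbk$, the algebra $\cA_Q$ is Koszul and is isomorphic to $\Lambda^\vee$. Moreover, $P(\cA_Q,-x,q)=A_Q(x,q)$ and $P(\cU_Q,x,q)=A_Q(x,q)^{-1}$.
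\end{cor}

\begin{proof}
For $\eta=0$, Theorem~\ref{th:acyclic} says that $\Lambda^\vee$ is Koszul. In particular it is quadratic, so it equals $\cA_Q$ by Proposition~\ref{prop:quad}. The Euler characteristic of the cobar complex is $P(\Lambda,x,q)^{-1}$. By Theorem~\ref{th:acyclic}, it also equals $P(\cU_Q,-x,q)$. Both formulas now follow from \eqref{eq:PLambda}.
\end{proof}

\subsection{The factorisation of the Koszul dual algebra}

\begin{thm}\label{th:HN}
Let $\theta$ be any stability condition. Choose graded linear sections of the projections $\cU_{Q,\be}\to\cU^\nu_\be$. Then, for each $\bd\ne0$, multiplication gives an isomorphism
\[
\bigoplus\ \cU^{\nu_1}_{\be_1}\otimes\dots\otimes\cU^{\nu_l}_{\be_l}\xrightarrow{\ \sim\ }\cU_{Q,\bd},
\]
where the sum is over all decompositions $\bd=\be_1+\dots+\be_l$ into non-zero vectors of slopes $\nu_1<\dots<\nu_l$. Consequently, $A^\nu(x,q)P(\cU^\nu,x,q)=1$ for every $\nu$.
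\end{thm}

\begin{proof}
To the summand $\Lambda_{\bd_1}\otimes\dots\otimes\Lambda_{\bd_r}$ of $\sC_\bd$ we attach the broken line through the points
\[
\bigl(|\bd_1+\dots+\bd_s|,\ \theta(\bd_1+\dots+\bd_s)\bigr),\qquad0\le s\le r.
\]
The corners of its lower convex hull cut $(\bd_1,\dots,\bd_r)$ into consecutive groups. Their sums $\be_1,\dots,\be_l$ have slopes $\nu_1<\dots<\nu_l$, and the $j$-th group is admissible for $\eta_{\nu_j}$. Conversely, any such groups concatenate to a sequence with that hull.

Each term of the differential adds a vertex to the broken line. If the affected group stays admissible, then the hull and the vectors $\be_j$ are unchanged. Otherwise, the signed area under the hull strictly decreases. Filtering by this area, we obtain
\[
\mathrm{gr}\,\sC_\bd=\bigoplus\ \sC^{\eta_{\nu_1}}_{\be_1}\otimes\dots\otimes\sC^{\eta_{\nu_l}}_{\be_l}.
\]
By Theorem~\ref{th:acyclic}, this complex has cohomology only in degree $|\bd|$. Hence the induced filtration of $\cU_{Q,\bd}$ has the associated graded $\bigoplus\cU^{\nu_1}_{\be_1}\otimes\dots\otimes\cU^{\nu_l}_{\be_l}$.

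A product of elements of $\cU_{Q,\be_1},\dots,\cU_{Q,\be_l}$ lies in the step of the filtration determined by $(\be_1,\dots,\be_l)$, and its class is the tensor product of their classes. This proves the first claim. It follows that $A_Q(x,q)=P(\cU_Q,x,q)^{-1}$ is the product of the series $P(\cU^\nu,x,q)^{-1}$ in the order of decreasing $\nu$. The uniqueness of this factorisation gives the second claim.
\end{proof}

\section{DT invariants and the Lie algebra \texorpdfstring{$\fk^\nu$}{k}}\label{sec:DT}

In this section, $\Bbbk=\bQ$ and $\theta$ is generic for the slope $\nu$. We write $\eta$, $\Gamma$, $\cU$ for $\eta_\nu$, $\Gamma^\nu$, $\cU^\nu$. Since $m(\bd,\be)=m(\be,\bd)$ on $\Gamma$, the degree on $\cU$ is additive. All degrees occurring in $\cU_\bd$ are congruent to $m(\bd,\bd)+|\bd|\equiv\chi(\bd,\bd)$ modulo $2$.

We use the sign rule in which interchanging elements of dimension vectors $\bd,\be\in\Gamma$ produces the factor
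\[
\beta(\bd,\be)=(-1)^{|\bd||\be|+m(\bd,\be)}.
\]
This rule governs commutators, Lie algebras and their envelopes, the product on $\cU^{\otimes r}$, and the action of permutations on $\cU^{\otimes r}$. It becomes the usual Koszul sign rule after a sign twist, as in \cite{KS,Ef}. Indeed, modulo $2$ the form $|\bd||\be|+m(\bd,\be)+\chi(\bd,\bd)\chi(\be,\be)$ is bilinear and alternating on the lattice generated by $\Gamma$. It therefore equals $\psi(\bd,\be)+\psi(\be,\bd)$ for a bilinear form $\psi$, and we twist by $\psi$.

\subsection{The Weyl algebra action and the coproduct}
For $\bd\ne0$, the space $\cU_\bd$ is a finitely generated $\Lambda_\bd$-module. The operators
\[
t=\frac1{|\bd|}\sum_az_a,\qquad\partial_t=\sum_a\frac{\partial}{\partial z_a}
\]
commute with the differential of $\sC^\eta_\bd$, so they define an action of $\mathrm{Diff}_1$ on $\cU_\bd$. The operator $\partial_t$ is a derivation of $\cU$. It is locally nilpotent, so $\cU_\bd=\bQ[t]\otimes\Ker(\partial_t)$; see \cite[Sec.~5.1]{DFR}.

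When we move the letters of a word, we let the variables travel with them. In this notation, the ideal of relations of $\cU_Q$ is spanned by the polynomial multiples of the elements
\begin{equation}\label{eq:rel}
(z_a-z_b)^{m_{a,b}}[\dots ab\dots]+(z_b-z_a)^{m_{b,a}}[\dots ba\dots].
\end{equation}
Put $\omega_{a,b}=-(z_b-z_a)^{m_{b,a}}(z_a-z_b)^{-m_{a,b}}$, so that $\omega_{a,b}\omega_{b,a}=1$. For $r\ge1$ and a word $w$ of length $n$ with dimension vector in $\Gamma$, we define
\begin{equation}\label{eq:Delta}
\Delta^{(r)}(f[w])=\sum_\varphi\Bigl(f\prod_{a<b,\ \varphi(a)>\varphi(b)}\omega_{a,b}\Bigr)\Big|_{z_a\mapsto z_a+u_{\varphi(a)}}[w_1]\otimes\dots\otimes[w_r].
\end{equation}
Here $\varphi$ runs over the maps $\{1,\dots,n\}\to\{1,\dots,r\}$ for which all the subwords $w_s=w|_{\varphi^{-1}(s)}$ have dimension vectors in $\Gamma$. We expand the result in power series in the variables $z_a$, and write $\Delta^{(r)}_k$ for the part of total degree $k$ in $u_1,\dots,u_r$. We obtain maps
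\[
\Delta^{(r)}_k\colon\cU\to\cU^{\otimes r}\otimes\bQ[u_1,\dots,u_r][(u_s-u_{s'})^{-1}\colon s\ne s'].
\]
They are well defined. If $w$ is not admissible, then some $w_s$ is not admissible. In the image of a multiple of \eqref{eq:rel}, the terms with $\varphi(a)\ne\varphi(b)$ cancel in pairs, and the terms with $\varphi(a)=\varphi(b)$ give multiples of the same relation in one tensor factor.

The coefficients of $\Delta^{(r)}_k(\xi)$ have degree $\deg\xi-2k$. We have $\Delta^{(1)}=\exp(u_1\partial_t)$, and $\Delta^{(r)}(f\xi)=f(z+u)\Delta^{(r)}(\xi)$ for $f\in\Lambda_\bd$ and $\xi\in\cU_\bd$. We write $\oD^{(r)}$ for the part of \eqref{eq:Delta} with $\varphi$ surjective; it vanishes on $\cU_\bd$ for $r>|\bd|$. The other components of $\Delta^{(r)}$ are obtained from the maps $\oD^{(r')}$, $r'<r$, by inserting factors $1$. The \emph{order} of $\Delta^{(r)}(\xi)$ is the largest $k$ with $\Delta_k^{(r)}(\xi)\ne0$.

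\begin{lem}\label{lem:coproduct}\leavevmode
\begin{enumerate}
\item Applying $\Delta^{(l)}_j$, with parameters $v_1,\dots,v_l$, to the $s$-th tensor factor of $\Delta^{(r)}_k(\xi)$ gives the part of degree $j$ in $v$ in the expansion, for $v\ll u$, of
\[
\Delta^{(r+l-1)}_{k+j}(\xi)(u_1,\dots,u_{s-1},u_s+v_1,\dots,u_s+v_l,u_{s+1},\dots,u_r).
\]
The same holds for $\oD$.
\item If $\Delta^{(r)}(\xi)$ has order at most $k$, then $\Delta^{(r)}_k(\xi)$ is invariant under simultaneous permutations of the tensor factors and the parameters.
\item If $\Delta^{(r)}(\xi)$ and $\Delta^{(r)}(\zeta)$ have orders at most $k$ and $l$, then $\Delta^{(r)}(\xi\zeta)$ has order at most $k+l$, and $\Delta^{(r)}_{k+l}(\xi\zeta)=\Delta^{(r)}_k(\xi)\Delta^{(r)}_l(\zeta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A map $\varphi$ together with a map $\varphi^{-1}(s)\to\{1,\dots,l\}$ is the same as a map to $\{1,\dots,r+l-1\}$, and the inversions of the latter are those of the two given maps. So both sides come from expanding the same rational functions for $z\ll v\ll u$.

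For the other two statements, let $B$ and $D$ be sets of letters with dimension vectors $\bd,\be\in\Gamma$, shifted by $u_s$ and $u_{s'}$, where $s\ne s'$. Since $m(\bd,\be)=m(\be,\bd)$, we have
\begin{equation}\label{eq:braid}
\prod_{a\in B,\ b\in D}\omega_{a,b}=\beta(\bd,\be)+(\text{terms of negative degree in }u_s-u_{s'}).
\end{equation}
The coefficients of this series lie in $\Lambda_\bd\otimes\Lambda_\be$, so it acts on $\cU_\bd\otimes\cU_\be$.

(2) Exchanging the values $s$ and $s+1$ of $\varphi$ multiplies the corresponding term of \eqref{eq:Delta} by the product \eqref{eq:braid} for $B=\varphi^{-1}(s)$ and $D=\varphi^{-1}(s+1)$.

(3) Let $\xi=f[w]$ and $\zeta=g[w']$. A term of $\Delta^{(r)}(\xi\zeta)$ vanishes unless all the words $w_sw'_s$ are admissible. In that case the numbers $\eta(w_s)$ are non-negative and add up to zero, so all $w_s$ and $w_s'$ have dimension vectors in $\Gamma$. Thus $\Delta^{(r)}(\xi\zeta)$ is obtained from $\Delta^{(r)}(\xi)\otimes\Delta^{(r)}(\zeta)$ by applying the series \eqref{eq:braid} for all pairs $(w_s,w'_{s'})$ with $s>s'$, and then concatenating. This description extends by linearity to all $\xi,\zeta$, and the claim follows from \eqref{eq:braid}.
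\end{proof}

\begin{definition}\label{def:k}
For $0\ne\bd\in\Gamma$, let $\fk_\bd$ be the space of all $\xi\in\cU_\bd$ such that $\partial_t\xi=0$ and $\oD^{(2)}_k(\xi)=0$ for all $k\ge0$. We put $\fk=\fk^\nu=\bigoplus_\bd\fk_\bd$.
\end{definition}

\subsection{The filtration and the Poincar\'e--Birkhoff--Witt theorem}
Let $\cF_k\subset\cU$ be the space of all $\xi$ such that $\Delta^{(r)}(\xi)$ has order at most $k$ for every $r$. This filtration is exhaustive, and $\cF_{-1}=0$ because $\Delta^{(1)}_0$ is the identity. By Lemma~\ref{lem:coproduct}(3), we have $\cF_k\cF_l\subset\cF_{k+l}$. For $\xi\in\cF_k$, we call the elements $\Delta^{(r)}_k(\xi)$ its \emph{symbols}. They all vanish if and only if $\xi\in\cF_{k-1}$.

\begin{lem}\label{lem:poly}
The symbols of an element $\xi\in\cF_k$ are polynomial in $u_1,\dots,u_r$.
\end{lem}

\begin{proof}
Suppose that $\Delta^{(r)}_k(\xi)$ has a pole of order $p>0$ along a diagonal. By Lemma~\ref{lem:coproduct}(2), we may take this diagonal to be $u_1=u_2$. Substitute $u_1=u+v_1$ and $u_2=u+v_2$. The part of degree $-p$ in $v$ is then non-zero. By Lemma~\ref{lem:coproduct}(1), it is obtained by applying $\Delta^{(2)}_{-p}$ to the first factor of $\Delta^{(r-1)}_{k+p}(\xi)$. The latter is zero, which is a contradiction.
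\end{proof}

We may thus view the symbols as elements of $\cU[u]^{\otimes r}$.

\begin{lem}\label{lem:primitive}
If $\xi\in\fk_\bd$ and $p\ge0$, then $t^p\xi\in\cF_p$, and
\[
\Delta^{(r)}_p(t^p\xi)=\sum_{s=1}^r1^{\otimes(s-1)}\otimes\xi u^p\otimes1^{\otimes(r-s)}.
\]
\end{lem}

\begin{proof}
Assume that $\xi\ne0$, and let $k$ be minimal with $\xi\in\cF_k$. For $r\ge2$, the element $\oD^{(r)}_k(\xi)$ is a polynomial. By Lemma~\ref{lem:coproduct}(1), its value at $(u_1,u_2+v_1,\dots,u_2+v_{r-1})$ is therefore
\[
\sum_{j=0}^k\bigl(\mathrm{id}\otimes\oD^{(r-1)}_j\bigr)\oD^{(2)}_{k-j}(\xi)=0 .
\]
The minimality of $k$ forces $\Delta^{(1)}_k(\xi)\ne0$, so $k=0$ since $\partial_t\xi=0$. This proves the case $p=0$. In general, on $\cU_{\bd_1}\otimes\dots\otimes\cU_{\bd_r}$ the element $\Delta^{(r)}(t^p\xi)$ is $\Delta^{(r)}(\xi)$ multiplied by a polynomial in $u$ with the leading term $\bigl(\sum_s|\bd_s|u_s/|\bd|\bigr)^p$.
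\end{proof}

\begin{thm}\label{th:PBW}
The space $\fk$ is a Lie subalgebra of $\cU$. Sending $\xi\otimes t^p$ to the class of $t^p\xi$ in $\cF_p/\cF_{p-1}$ defines an isomorphism of algebras
\[
U(\fk\otimes\bQ[t])\cong\mathrm{gr}\,\cU .
\]
\end{thm}

\begin{proof}
Let $\xi,\zeta\in\fk$ be homogeneous. By Lemmas~\ref{lem:coproduct}(3) and~\ref{lem:primitive}, the element $[t^p\xi,t^{p'}\zeta]\in\cF_{p+p'}$ has the symbols
\[
\sum_s1^{\otimes(s-1)}\otimes[\xi,\zeta]u^{p+p'}\otimes1^{\otimes(r-s)}.
\]
For $p=p'=0$, this shows that $[\xi,\zeta]\in\fk$. In general, it shows that $[t^p\xi,t^{p'}\zeta]\equiv t^{p+p'}[\xi,\zeta]$ modulo $\cF_{p+p'-1}$. So our map is a well defined homomorphism.

Choose a homogeneous basis of $\fk$, and order the corresponding basis of $\fk\otimes\bQ[t]$. The envelope is spanned by the ordered monomials without repeated odd factors. Consider the corresponding products
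\[
M=(t^{p_1}\xi_1)\cdots(t^{p_l}\xi_l)\in\cF_k,\qquad k=p_1+\dots+p_l,
\]
and call $(k,l)$ the type of $M$. It suffices to show that, for each $\bd\ne0$, the products of dimension vector $\bd$ with $\sum p_i\le k$ form a basis of $\cF_k\cap\cU_\bd$.

By the same two lemmas, $\oD^{(r)}_k(M)=0$ for $r>l$, and $\oD^{(l)}_k(M)$ is the symmetrisation of $\xi_1u^{p_1}\otimes\dots\otimes\xi_lu^{p_l}$. As $M$ runs over the products of type $(k,l)$, these symmetrisations form a basis of the symmetric tensors of degree $k$ in $u$ in $\fk[u]^{\otimes l}$. Given a non-trivial linear combination of products, let $(k,l)$ be the lexicographically largest type occurring in it. Then $\oD^{(l)}_k$ does not vanish on this combination. Hence the products are linearly independent.

Now let $0\ne\xi\in\cU_\bd$. Let $k$ be minimal with $\xi\in\cF_k$, and let $l$ be maximal with $\sigma:=\oD^{(l)}_k(\xi)\ne0$. The tensor $\sigma$ is symmetric and polynomial in $u$. By Lemma~\ref{lem:coproduct}(1), applying $\partial_t$ to one of its factors gives a component of $\oD^{(l)}_{k+1}(\xi)$, which is zero. Applying $\oD^{(2)}_j$ with $j\ge0$ to one of its factors gives a component of $\oD^{(l+1)}_{k+j}(\xi)$, which is zero by the choice of $k$ and $l$. Thus $\sigma\in\fk[u]^{\otimes l}$.

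We can therefore subtract from $\xi$ a combination of products of type $(k,l)$ so that the result is zero or has a lexicographically smaller pair $(k,l)$. Since $k\ge0$ and $1\le l\le|\bd|$, this process terminates.
\end{proof}

\subsection{Positivity of the DT invariants}

\begin{prop}\label{prop:finite}
Each space $\fk_\bd$ is finite-dimensional.
\end{prop}

\begin{proof}
Let $P_\bd\subset\cU_\bd$ be the $\Lambda_\bd$-submodule on which $\oD^{(2)}$ vanishes identically. Let $\bd=\bd'+\bd''$ with non-zero $\bd',\bd''\in\Gamma$. Comparing \eqref{eq:Delta} with the definition of $\Phi$, we see that the $(\bd',\bd'')$-component of $\Delta^{(2)}$ is obtained from
\[
F(N',N'')\,\Phi\colon\cU_\bd\to(\cU_{\bd'}\otimes\cU_{\bd''})[\rho^{-1}]
\]
by shifting the variables and expanding. Shifting and expanding is injective, as one sees by clearing denominators. So $\Phi$ vanishes on $P_\bd$. If $\eta(\bd')\ne0$, the target of $\Phi$ is zero anyway.

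By Lemma~\ref{lem:local}, applied over $\overline\bQ$, the module $P_\bd$ is supported on the image of the small diagonal. Hence $P_\bd/tP_\bd$ is finite-dimensional. Since $\Ker(\partial_t)\cap t\,\cU_\bd=0$, the space $P^0_\bd=P_\bd\cap\Ker(\partial_t)$ is finite-dimensional too.

Let $0\ne\xi\in\fk_{\bd,n}$. Let $r$ be maximal with $\oD^{(r)}(\xi)\ne0$, and let $k$ be the order of this element. Then $k\le0$ by Lemma~\ref{lem:primitive}. By Lemma~\ref{lem:coproduct}(1), the tensor $\oD^{(r)}_k(\xi)$ is killed in each factor by $\partial_t$ and by $\oD^{(2)}$. Its coefficients therefore lie in the finite-dimensional space
\[
\bigoplus_{\bd_1+\dots+\bd_r=\bd}P^0_{\bd_1}\otimes\dots\otimes P^0_{\bd_r}.
\]
They have degree $n-2k\ge n$, so $n$ is bounded above in terms of $\bd$.
\end{proof}

\begin{thm}\label{th:DT}
The subspace $\fg^\nu=\bQ[t]\fk$ of $\cU$ is a $\mathrm{Diff}_1$-submodule. It is free over $\bQ[t]$ with the space of generators $\Ker(\partial_t|_{\fg^\nu})=\fk$. For every $0\ne\bd\in\Gamma$,
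\[
\DT_\bd(q)=\sum_{n\in\bZ}\dim(\fk_{\bd,n})\,q^{\frac12n-1}\in\bZ_{\ge0}[q^{\pm\frac12}].
\]
\end{thm}

\begin{proof}
The first two assertions hold because $\fk_\bd\subset\Ker(\partial_t)$ and $\cU_\bd=\bQ[t]\otimes\Ker(\partial_t)$. The operator $t$ has degree $2$, so Theorems~\ref{th:HN} and~\ref{th:PBW} give
\[
A^\nu(x,q)^{-1}=P(\cU,x,q)=\Exp\Bigl(\frac{P(\fk,x,q)}{1-q}\Bigr).
\]
Comparing with \eqref{eq:DT}, we find that $(-1)^{\chi(\bd,\bd)}q\,\DT_\bd(q)=\sum_n\dim(\fk_{\bd,n})(-q^{\frac12})^n$. Only $n\equiv\chi(\bd,\bd)\pmod2$ contribute, and the sum is finite by Proposition~\ref{prop:finite}.
\end{proof}

\subsection{Examples and moduli spaces}

\begin{example}
Let $Q$ be symmetric and $\theta=0$. Up to a sign twist, $\cU=\cU_Q$ is the envelope of the Lie superalgebra $\fg_Q$ of \cite{DFR}. We normalise the Weyl algebra action on generators by $tb_{i,k}=b_{i,k+1}$ and $\partial_tb_{i,k}=kb_{i,k-1}$. Here $\omega_{a,b}=\beta(\alpha_{c(a)},\alpha_{c(b)})$ is a constant, so $\Delta^{(2)}$ is the standard coproduct followed by $\exp(u_1\partial_t)\otimes\exp(u_2\partial_t)$. It has no terms of negative degree in $u$. Hence $\fk$ consists of the primitive elements killed by $\partial_t$, that is, $\fk=\Ker(\partial_t|_{\fg_Q})$ and $\fg^\nu=\fg_Q$.
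\end{example}

The next example shows that one cannot avoid passing to the associated graded algebra in Theorem~\ref{th:PBW}. A similar phenomenon for the cohomological Hall algebra was observed in \cite{FR}.

\begin{example}\label{ex:Kronecker}
Let $Q$ have two arrows from $1$ to $2$, and let $\theta(\bd)=\bd_1-\bd_2$ and $\nu=0$. Then $\Gamma$ is generated by $\be=\alpha_1+\alpha_2$, and
\[
\cU_\be=\bQ[z_1,z_2]/\bigl((z_1-z_2)^2\bigr)\cdot[12].
\]
The space $\fk_\be$ has the basis $\xi=[12]$, $\zeta=(z_1-z_2)[12]$, in degrees $0$ and $2$. So $\DT_\be(q)=q^{-1}+1$.

Put $u=u_1-u_2$, and use primes for the variables of the second tensor factor. Formula \eqref{eq:Delta} gives
\[
\oD^{(2)}([\xi,t\xi])=\Bigl(1-\frac{(u+z_1-z_2')^2}{(u+z_2-z_1')^2}\Bigr)(t'-t-u)\,\xi\otimes\xi=2(\zeta\otimes\xi+\xi\otimes\zeta)+O(u^{-1}).
\]
Thus $[\xi,t\xi]\ne0$. On the other hand, there are no stable representations of dimension $2\be$, so $\DT_{2\be}=0$ by \cite{MR}. If $\cU$ were the envelope of a graded Lie superalgebra $\mathfrak h$, its Poincar\'e series would force $\mathfrak h_\be=\cU_\be$ and $\mathfrak h_{2\be}=0$, and then $\xi$ and $t\xi$ would commute. So $\cU$ is not such an envelope.
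\end{example}

Finally, call $\bd\in\Gamma$ \emph{coprime} if it is non-zero and is not a sum of two non-zero elements of $\Gamma$. In this case the moduli space $M_\bd$ of semistable complex representations is smooth, and Theorem~\ref{th:acyclic} gives a geometric meaning to $\fk_\bd$.

\begin{prop}\label{prop:coprime}
If $\bd$ is coprime, then $\fk_\bd$ is dual to $H^*(M_\bd,\bQ)$, naturally up to a scalar and a shift of degrees.
\end{prop}

\begin{proof}
Let $n=|\bd|$. By Theorem~\ref{th:acyclic}, the complex $\sC^\eta_\bd$ is a free resolution of $\cU_\bd$ of length $n-1$. Its leftmost map is
\[
\delta\colon\Lambda_\bd\to\bigoplus_{\eta(\be)>0}\Lambda_\be\otimes\Lambda_{\bd-\be}.
\]
Equivariant Poincar\'e duality for products of Grassmannians identifies $\Lambda_\be\otimes\Lambda_{\bd-\be}$ with its $\Lambda_\bd$-dual. Up to signs, the dual of $\delta$ then becomes the shuffle product $*$ of the cohomological Hall algebra \cite[Th.~2]{KS}. Hence
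\[
\mathrm{Ext}^{n-1}_{\Lambda_\bd}(\cU_\bd,\Lambda_\bd)\cong\Lambda_\bd\Big/\sum_{\eta(\be)>0}\Lambda_\be*\Lambda_{\bd-\be}.
\]
By \cite[Th.~5.1 and 8.1]{FR}, the right-hand side is the equivariant cohomology of the semistable locus, which is $H^*(M_\bd,\bQ)[t]$ for coprime $\bd$.

On the other hand, $\cU_\bd=\fk_\bd[t]$ is free of finite rank over $\bQ[t]$, and $\Lambda_\bd$ is a polynomial ring in $n-1$ variables over $\bQ[t]$. Grothendieck duality identifies the left-hand side with $\mathrm{Hom}_{\bQ[t]}(\cU_\bd,\bQ[t])$. It remains to reduce modulo $t$.
\end{proof}

\appendix
\section{A lemma on admissible shuffles}

We keep the notation of Section~\ref{sec:koszul}; in particular, $N=N'\sqcup N''$ and $\eta(N)=0$. Let $\sigma'$ and $\sigma''$ be ordered partitions of $N'$ and $N''$, with $p$ blocks in total. The complex $\sS=\sS(\sigma',\sigma'')$ is the free abelian group on the admissible ordered partitions of $N$ that restrict to $\sigma'$ and $\sigma''$, graded by the number of blocks. Its differential splits a mixed block $B_s$ into $B_s\cap N'$ and $B_s\cap N''$, in either order, with the sign $(-1)^{s-1}$. Non-admissible terms are omitted.

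\begin{lem}\label{lem:shuffle}
If $\sigma'$ and $\sigma''$ are both admissible, then the map $\sS\to\bZ[-p]$ given in degree $p$ by $\pi\mapsto\sgn(\pi)$ is a quasi-isomorphism. Otherwise, $\sS$ is acyclic.
\end{lem}

\begin{proof}
For $\pi=(B_1,\dots,B_r)$, let $X_\pi\subset\bR^N$ be the cone of functions that are constant on the blocks and take on them values $y_1<\dots<y_r$. We orient it by these coordinates. Let $H\subset\bR^N$ be the set where the linear function $\ell(y)=\sum_{a\in N}\eta(\{a\})y_a$ is non-positive. On $X_\pi$ we have
\[
\ell=-\sum_{s<r}(y_{s+1}-y_s)\,\eta(B_1\cup\dots\cup B_s),
\]
so $\pi$ is admissible if and only if $X_\pi\subset H$.

The cone $Y=X_{\sigma'}\times X_{\sigma''}\cong\bR^p$ is the disjoint union of the cells $X_\pi$ with $(\pi',\pi'')=(\sigma',\sigma'')$. Let $Z$ be the union of the admissible ones. It is closed in $Y$, since a coarsening of an admissible partition is admissible. The face $y_s=y_{s+1}$ of a cell has the incidence number $(-1)^{s-1}$. Therefore $\sS$ is the cellular cochain complex computing $H^*_c(Z,\bZ)$.

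If $\sigma'$ and $\sigma''$ are admissible, then $Z=Y$, so the cohomology of $\sS$ is $\bZ$ in degree $p$. The map in the statement is a chain map and is surjective, so it is a quasi-isomorphism.

For the other case, note that $H^*_c(W\cap H)=0$ for every relatively open convex set $W$ that is not contained in $H$. Indeed, $W\setminus H$ is a non-empty open convex subset of $W$, so $H^*_c(W\setminus H)\to H^*_c(W)$ is an isomorphism. The complement of $Z$ in $Y\cap H$ is stratified by the sets $X_\pi\cap H$ with $\pi$ non-admissible. These have no compactly supported cohomology, so $H^*_c(Z)\cong H^*_c(Y\cap H)$. If $\sigma'$ or $\sigma''$ is not admissible, then one of the concatenations $\sigma'\sigma''$, $\sigma''\sigma'$ is not admissible. Then $Y\not\subset H$, and $H^*_c(Y\cap H)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DM} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. 221 (2020), 777--871.

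\bibitem{DFKR} V.~Dotsenko, E.~Feigin, P.~Kucharski and M.~Reineke, \emph{Categorification of quiver diagonalization and Koszul algebras}, Publ. RIMS Kyoto Univ. 62 (2026), 379--396.

\bibitem{DFR} V.~Dotsenko, E.~Feigin and M.~Reineke, \emph{Koszul algebras and Donaldson--Thomas invariants}, Lett. Math. Phys. 112 (2022), article 106; arXiv:2111.07588.

\bibitem{DoMo} V.~Dotsenko and S.~Mozgovoy, \emph{DT invariants from vertex algebras}, arXiv:2108.10338.

\bibitem{Ef} A.~I.~Efimov, \emph{Cohomological Hall algebra of a symmetric quiver}, Compos. Math. 148 (2012), 1133--1146.

\bibitem{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem{FKS} M.~Finkelberg, M.~Kapranov and V.~Schechtman, \emph{Fourier transform on hyperplane arrangements}, arXiv:1712.07432.

\bibitem{FR} H.~Franzen and M.~Reineke, \emph{Semistable Chow--Hall algebras of quivers and quantized Donaldson--Thomas invariants}, Algebra Number Theory 12 (2018), 1001--1025.

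\bibitem{JKL} S.~Jindal, S.~Kaubrys and A.~Latyntsev, \emph{Critical CoHAs, vertex coalgebras and deformed Drinfeld coproducts}, arXiv:2603.21707.

\bibitem{JN} S.~Jindal and A.~Negu\c{t}, \emph{BPS Lie algebras, perverse filtrations and shuffle algebras}, arXiv:2604.00124.

\bibitem{KaS} M.~Kapranov and V.~Schechtman, \emph{Shuffle algebras and perverse sheaves}, Pure Appl. Math. Q. 16 (2020), 573--657.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011), 231--352.

\bibitem{MR} S.~Meinhardt and M.~Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019), 143--178.

\bibitem{Ne} A.~Negu\c{t}, \emph{Quantum loop groups for arbitrary quivers}, arXiv:2209.09089.

\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

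\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

\bibitem{Re} M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003), 349--368.

\end{thebibliography}

\end{document}
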